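\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Ft}{\mathfrak t}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\D}{\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\rt}{\triangleright}
\newcommand{\acl}{\mathbin{\blacktriangleright\hspace{-4pt}\vartriangleleft}}
\newcommand{\ns}[1]{_{\langle #1\rangle}}
\newcommand{\cop}{^{\rm cop}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}

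\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A direct approach to the Hopf algebras of primitive Lie pseudogroups and their cyclic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Moscovici and Rangipour attached a Hopf algebra to each infinite primitive Lie pseudogroup, identified it with a bicrossed product, showed that a bicomplex of Chevalley--Eilenberg type computes its Hopf cyclic cohomology, and used that bicomplex to find the Hopf cyclic Chern classes. We give short proofs of these four results, treating the flat and contact cases together. The central step, the passage to the bicomplex, is reduced to antisymmetrization and two homotopies that substitute one variable for another. It uses no Yetter--Drinfeld modules, no bicocyclic modules and no Eilenberg--Zilber theorem.
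\end{abstract}

\section*{Introduction}

Connes and Moscovici~\cite{cm} discovered that the Gelfand--Fuks classes~\cite{gf} of codimension $n$ foliations live in the cyclic cohomology of a Hopf algebra $\Hc_n$. Moscovici and Rangipour~\cite{mr} built such a Hopf algebra for every infinite primitive pseudogroup in Cartan's list, together with a method for computing its cyclic cohomology. Their main results are the four theorems of their introduction. We reprove all four, taking only definitions from~\cite{mr}. We do not revisit their further computation of the non-periodic groups of $\Hc_1$.

\medskip

Here are the statements. Let $\Gamma$ be the group of global diffeomorphisms of $\R^m$ in such a pseudogroup. It consists either of all diffeomorphisms, or of those preserving the standard volume or symplectic form, exactly or up to a constant factor (the \emph{flat} cases), or of those preserving the standard contact form up to a positive function. Let $T\cong\R^m$ be the group of translations, Heisenberg translations in the contact case, and let $G_0$ be the linear isotropy group. Then $\Gamma=G\cdot N$, where $G=T\rtimes G_0$ and $N$ fixes the origin to first order, in the graded sense in the contact case (\S\ref{s:jac}). We write $\tilde\phi$ for the action of $\phi\in\Gamma$ on $G=\Gamma/N$.

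Let $X_i$ be a basis of the Lie algebra $\Fg$ of left-invariant vector fields on $G$, with structure constants $c^k_{ij}$, and let $\Uc=\Uc(\Fg)$. Scalars are complex, and repeated indices are summed. Define functions $\D_i^j$ on $\Gamma$ by
\begin{equation}\label{jac}
X_i(f\circ\tilde\phi)(g)=\D_i^j(\phi g)\,(X_jf)(\tilde\phi(g)),\qquad f\in C^\infty(G),\ g\in G .
\end{equation}
They descend to $M=G\backslash\Gamma\cong N$. Put $(X\rt\eta)(x)=\frac{d}{dt}\big|_{0}\eta(x\exp tX)$, and let $\Fc$ be the algebra of functions on $M$ generated by all $u\rt\D_i^j$, $u\in\Uc$. The crossed product $\Ac=C^\infty(G)\rtimes\Gamma$, in which $U_\phi^{-1}fU_\phi=f\circ\tilde\phi$, carries the operators
\[
X(fU_\phi^{-1})=(Xf)U_\phi^{-1},\qquad
\eta(fU_\phi^{-1})=\eta(\phi\,\cdot)\,f\,U_\phi^{-1}\qquad(X\in\Fg,\ \eta\in\Fc).
\]
Let $\Hc$ be the algebra, and $\mathfrak H$ the Lie algebra, generated by the operators $X_k$ and $\D_i^j$. With $\D^k_{i,j}=[X_j,\D_i^k]$, the \emph{Bianchi identities} read
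\begin{equation}\label{bianchi}
\D^k_{i,j}-\D^k_{j,i}=c^k_{rs}\D_i^r\D_j^s-c^l_{ij}\D^k_l .
\end{equation}

\begin{theorem}\label{A}
\begin{enumerate}
\item $\Hc$ is the quotient of $\Uc(\mathfrak H)$ by the Bianchi identities, the identity operator being identified with the unit.
\item $\Hc$ has a unique Hopf algebra structure for which $\Ac$ is a module algebra.
\end{enumerate}
\end{theorem}

The identity operator occurs among the $\D_i^j$. Its identification with the unit is tacit in~\cite{mr}, and is needed because \eqref{bianchi} has no constant term.

The group $N$ fixes $e\in G$, so it acts on the space $\Uc$ of distributions at $e$:
\[
((\psi\cdot u)f)(e)=u(f\circ\tilde\psi)(e).
\]

\begin{theorem}\label{B}
The group law of $N$ makes $\Fc$ a Hopf algebra, and the above action comes from a coaction $\blacktriangledown:\Uc\to\Uc\ot\Fc$. With $\rt$ and $\blacktriangledown$, the Hopf algebras $\Uc$ and $\Fc$ are a matched pair, and $\Fc\acl\Uc\cong\Hc\cop$ canonically.
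\end{theorem}

For $\Hc_1$ this goes back to Hadfield and Majid~\cite{hm}. In~\cite{mr} the matched pair axioms are verified one at a time, and Rangipour and S\"utl\"u~\cite{rs} shortened the verification by reducing it to generators. We read the axioms off one formula for the coproduct of $\Hc$. The idea of obtaining that coproduct from the Leibniz rule is from~\cite{cm}.

\medskip

Let $\delta(X)=\Tr\ad X$. For a subalgebra $\Fh$ of the Lie algebra $\Fg_0$ of $G_0$, put
\[
K^{p,q}(\Fh)=\C_\delta\ot_\Fh\big(\Fc^{\ot p}\ot\wedge^q(\Fg/\Fh)\big).
\]
Here $\Fg$ acts on $\Fc^{\ot p}$ through the coproduct of $\Fc\acl\Uc$; we denote this action by $\bullet$. The differential $\beta$ raises $p$ and is the coboundary of the coalgebra $\Fc$ with coefficients in $\wedge^q(\Fg/\Fh)$. The differential $\partial$ lowers $q$ and is the Lie algebra homology boundary for the right action $\delta(X)-X\bullet$. We follow the conventions of~\cite[\S1.2]{mr2}; the formulas are written out in \S\ref{s:red}.

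\begin{theorem}\label{Cthm}
Let $\Fh\subset\Fg_0$ have an $\ad\Fh$-stable complement in $\Fg$. Then the bicomplex $K(\Fh)$ computes $HP^*(\Hc,\Uc(\Fh);\C_\delta)$, as well as the corresponding Hochschild and cyclic groups. This applies to every $\Fh$ reductive in $\Fg_0$, and for $\Fh=0$ it gives $HP^*(\Hc;\C_\delta)$.
\end{theorem}

The greatest saving is here. The proof in~\cite[\S\S3.2--3.3]{mr} builds a cylindrical module from Yetter--Drinfeld data, identifies its diagonal, applies the cyclic Eilenberg--Zilber theorem~\cite{gj}, and must then dispose of a second Connes operator, in the direction of $\Fc$. The later treatments~\cite{mr2,rs} also pass through bicocyclic modules. We instead write cochains in homogeneous coordinates and adjoin a second set of variables, on which no cyclic structure is imposed. This gives three maps, each commuting strictly with both differentials,
\begin{equation}\label{zigzag}
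C(\Hc,\Fh)\longrightarrow\Tot E\longleftarrow\Tot Z\longleftarrow\Tot K(\Fh),
\end{equation}
and the second Connes operator never appears. The device is Weil's double complex argument~\cite{weil}. Homogeneous coordinates and comparisons of this kind are familiar for crossed products and \'etale groupoids (cf.~\cite{nistor,crainic} and, closest to ours,~\cite[\S A.2]{gkn}), and homogeneous cochains enter the van Est maps of~\cite{cm,mr2}. What we add is that the whole comparison takes place within cochains with coefficients in $\Fc$, and passes unchanged to the relative quotient.

\medskip

Finally let $\Gamma={\rm Diff}\,\R^n$, so that $\Hc=\Hc_n$. Let $X_1,\dots,X_n$ be the standard basis of the Lie algebra of $T$, and $\eta^i_{jk}(\psi)=\partial_j\partial_k\psi^i(0)$. For $0\le p\le n$ and $\lambda\in S_p$ put
\[
C_{p,\lambda}=\sum_{\mu\in S_n}(-1)^\mu\,{\bf 1}\ot
\eta^{j_1}_{\mu(1),j_{\lambda(1)}}\wedge\dots\wedge\eta^{j_p}_{\mu(p),j_{\lambda(p)}}
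\ot X_{\mu(p+1)}\wedge\dots\wedge X_{\mu(n)}\ \in K^{p,n-p}(\gl_n).
\]

\begin{theorem}\label{Dthm}
The $C_{p,\lambda}$ are $\beta$-cocycles, and the Hochschild class of each lifts uniquely to $HC^n$. As $p$ runs from $0$ to $n$ and $\lambda$ over the conjugacy classes of $S_p$, these classes form a basis of $HP^{n}(\Hc_n,\Uc(\gl_n);\C_\delta)$. The group of the opposite parity is zero.
\end{theorem}

This makes the wording of~\cite{mr} precise in two respects. The value $p=0$, which is counted in the dimension formula there, has to be included. And ``cocycle'' has to refer to $\beta$, because $\partial C_{p,\lambda}$ is $\beta$-exact but need not vanish (Remark~\ref{r:notclosed}).

Besides the Poincar\'e lemma and the Poincar\'e--Birkhoff--Witt theorem, we use four textbook results, each stated where it is needed: the Hopf--Leray theorem, Connes' exact sequence, the cohomology of a symmetric coalgebra, and the first fundamental theorem for $\GL_n$.

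\tableofcontents

\section{Construction from the Leibniz rule}

In this section we prove Theorem~\ref{A}. The type of the pseudogroup matters only in the description of $N$ and in one step of \S\ref{s:pres}.

\subsection{The Jacobian matrix}\label{s:jac}

Write the Lie algebra of $T$ as $\Ft=\Ft_1\oplus\Ft_2$. In the flat cases $\Ft_2=0$. In the contact case $\Ft_1$ spans the contact distribution and $\Ft_2$ is the centre. The dilation $\mu_t$ multiplies $\Ft_k$ by $t^k$. We choose each $X_i$ in $\Fg_0$, $\Ft_1$ or $\Ft_2$, and give it the weight $w_i=0$, $1$ or $2$ accordingly.

If $\phi\in\Gamma$ fixes $0$, then $\phi'(0)$ preserves $\Ft_1$, and the map it induces on $\Ft_1\oplus\Ft/\Ft_1$ belongs to $G_0$. This is clear in the flat cases. If $\alpha$ is the contact form and $\phi^*\alpha=f\alpha$, the induced map scales both $d\alpha|_{\Ft_1}$ and $\Ft/\Ft_1$ by $f(0)>0$, and this condition defines $G_0$. So the stabilizer of $0$ retracts onto $G_0$, and $N$ is by definition the kernel. It follows that $\Gamma=G\cdot N$ and $G\cap N=\{e\}$.

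Thus $G=\Gamma/N$ is a bundle of graded frames over $\R^m$, on which $\Gamma$ acts smoothly by prolongation. The subgroup $G$ acts by left translations, and $N$ is the stabilizer of $e$. Since $G_0$ normalizes $N$, the action commutes with right translations by $G_0$. The base point $o$ of $M=G\backslash\Gamma$ is fixed by $G$.

Let $\theta$ be the left Maurer--Cartan form of $G$. Formula \eqref{jac} says that
\[
(\tilde\phi^*\theta)_g(X_i)=\D_i^j(\phi g)X_j ,
\]
and the left side does depend only on the coset $G\phi g$. As operators on $\Ac$ we have $[X,\eta]=X\rt\eta$, so \eqref{bianchi} is the Maurer--Cartan equation for $\tilde\phi^*\theta$.

For $\psi\in N$, the matrix $(\D_i^j(\psi))$ is the tangent map of $\tilde\psi$ at $e$. It fixes $\Fg_0$ pointwise and induces $\psi'(0)$ on $\Fg/\Fg_0$. Hence
\begin{equation}\label{unip}
\D_i^j=\delta_i^j\qquad\text{whenever }w_j\ge w_i .
\end{equation}
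The matrix is therefore unipotent. In particular $\Gamma$ preserves the left Haar measure $dg$, and the entries of the inverse matrix, used in~\cite{mr}, give the same algebra $\Fc$.

\begin{lemma}\label{l:W}
Let $W\subset\Fc$ be the span of all $u\rt\D_i^j$.
\begin{enumerate}
\item $W$ is spanned by $1$ and the $u\rt\D_i^j$ with $u\in\Uc(\Ft)$ and $X_i\in\Ft$.
\item Give $\eta$ weight $k$ if $\eta(\mu_t^{-1}\phi\mu_t)=t^k\eta(\phi)$. Then $\D_i^j$ has weight $w_i-w_j$, and $X_k\rt$ raises weights by $w_k$. So $W$ is spanned by $1$ and elements of positive weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a dilation or an element of $G_0$. Conjugation by $a$ preserves $\Gamma$, $G$ and $N$, so replacing $\phi$ by $a^{-1}\phi a$ conjugates the matrix $(\D_i^j(\phi))$ by $\Ad(a)^{-1}$. For dilations this gives (2), in view of \eqref{unip} and $\Ad(\mu_t)X_k=t^{w_k}X_k$. For $a\in G_0$ it shows that $\Fg_0$ preserves the span of the $\D_i^j$. Now (1) follows from $\Uc=\Uc(\Ft)\Uc(\Fg_0)$ and \eqref{unip}.
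\end{proof}

\subsection{Hopf structure}

\begin{lemma}\label{l:faith}
The map $\eta\ot u\mapsto\eta u$ identifies the crossed product $\Fc\rtimes\Uc$ with $\Hc$. Moreover, $\Hc^{\ot q}$ embeds in the space of $q$-linear maps on $\Ac$, with $h^1\ot\dots\ot h^q$ acting as $h^1(a_1)\cdots h^q(a_q)$.
\end{lemma}

\begin{proof}
The first map is a surjective homomorphism, because $[X,\eta]=X\rt\eta$. Take $h^i=\eta_iu_i$ and $a_i=f_iU_{\psi_i}^{-1}$ with $\psi_i\in N$. Since $N$ fixes $e$, the coefficient of $h^1(a_1)\cdots h^q(a_q)$ has the value $\prod_i\eta_i(\psi_i)(u_if_i)(e)$ at $e$. The functionals $\eta\ot u\mapsto\eta(\psi)(uf)(e)$ separate the points of $\Fc\ot\Uc$, so their tensor products separate the points of its tensor powers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2)]
Formula \eqref{jac} and the chain rule give
\begin{equation}\label{leib}
X_i(ab)=X_i(a)\,b+\D_i^j(a)X_j(b),\qquad \D_i^j(ab)=\D_i^k(a)\D_k^j(b).
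\end{equation}
Composing these, every $h\in\Hc$ satisfies a rule $h(ab)=\sum h_{(1)}(a)h_{(2)}(b)$. By Lemma~\ref{l:faith}, the tensor $\D h=\sum h_{(1)}\ot h_{(2)}$ is unique. Hence $\D$ is multiplicative, and it is coassociative because $\Ac$ is associative. The counit is given by $h(1)=\ve(h)1$, that is, $\ve(\eta u)=\eta(o)\ve(u)$.

Give the generator $X_i$ degree $w_i+1$, and the generator $\D_i^j$ with $w_i>w_j$ degree $w_i-w_j$. Let $\Hc^{\le k}$ be the span of the words of degree at most $k$. Then $\Hc^{\le0}=\C$, and $\D\Hc^{\le k}\subset\sum_l\Hc^{\le l}\ot\Hc^{\le k-l}$ by \eqref{unip} and \eqref{leib}. So the convolution series $S=\sum_{r\ge0}(\ve-\Id)^{*r}$ terminates on each element, and it is an antipode. The same applies to $\Hc\cop$.
\end{proof}

\begin{lemma}\label{l:F}
$\Fc$ is a Hopf subalgebra of $\Hc\cop$. Its coproduct and antipode send $\eta$ to the functions $\eta(\psi_1\psi_2)$ and $\eta(\psi^{-1})$ on $N\times N$ and $N$.
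\end{lemma}

\begin{proof}
By \eqref{leib}, the algebra $\Fc\ot\Fc$ contains the coproducts of the $\D_i^j$ and is stable under commutators with the $\D X_k$. So $\Fc$ is a sub-bialgebra, and the series for the antipode preserves it. Applying $\eta$ to $U_{\psi_1\psi_2}^{-1}=U_{\psi_2}^{-1}U_{\psi_1}^{-1}$ and evaluating at $e$ gives $\eta(\psi_1\psi_2)=\sum\eta_{(2)}(\psi_1)\eta_{(1)}(\psi_2)$. Evaluation at $\psi^{-1}$ is then the convolution inverse of evaluation at $\psi$, which gives the antipode.
\end{proof}

\subsection{Presentation by the Bianchi identities}\label{s:pres}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
By Lemma~\ref{l:faith}, $\mathfrak H=W\rtimes\Fg$. The quotient in question is thus $P\rtimes\Uc$, where $P$ is the symmetric algebra $S(W)$ modulo the $\Fg$-stable ideal generated by \eqref{bianchi} and $1_W-1$. We must show that the surjection $P\to\Fc$ is injective.

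Both algebras are defined over $\R$ and graded by weight, with $\C$ in weight $0$. By the Hopf--Leray theorem~\cite[\S7]{mm}, a connected graded commutative Hopf algebra in characteristic zero is a polynomial algebra on homogeneous generators. So $P\to\Fc$ has a graded multiplicative section. This section is onto as soon as $P_+/P_+^2\to\Fc_+/\Fc_+^2$ is injective. It therefore suffices to show that a real functional $\ell$ on $P$, supported in one weight and satisfying $\ell(pp')=\ell(p)\ve(p')+\ve(p)\ell(p')$, factors through $\Fc$. We realize $\ell$ as the velocity of a flow in $N$.

Polynomials on $T$ form the graded dual of $\Uc(\Ft)$. For $p\in P$, let $p^\ell$ be the polynomial with $(up^\ell)(e)=\ell(u\rt p)$ for all $u\in\Uc(\Ft)$. Then $(X\rt p)^\ell=Xp^\ell$ for $X\in\Ft$, and $(pp')^\ell=p^\ell\ve(p')+\ve(p)p'^\ell$. Define a $\Fg$-valued $1$-form on $T$ by $\omega(X_i)=(\D_i^j)^\ell X_j$. Applying $p\mapsto p^\ell$ to \eqref{bianchi} shows that $\omega$ is closed for
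\[
\nabla=d+\ad\theta=\Ad(x)^{-1}\circ d\circ\Ad(x),\qquad x\in T.
\]
By the Poincar\'e lemma, $\omega=\nabla s$ for some $s:T\to\Fg$ with $s(e)=0$.

Write $s=\xi+a$, with components in $\Ft$ and $\Fg_0$, and regard $\xi$ as a vector field on $T$. By \eqref{unip}, $\omega(X)$ has no $\Ft$-component when $X\in\Ft_1$. In terms of the Lie derivative $L$, this says
\begin{equation}\label{prol}
L_X\xi=[a,X]\qquad(X\in\Ft_1).
\end{equation}
In the contact case, \eqref{prol} shows that $\xi$ is a contact field. In the flat cases it says that $a$ is the Jacobian matrix of $\xi$. If a volume or symplectic form is involved, every $\psi\in N$ preserves it exactly, so the $\Fg_0$-component $\psi'^{-1}d\psi'$ of $\tilde\psi^*\theta|_T$ takes values in $\mathfrak{sl}$ or $\mathfrak{sp}$. These are linear relations in $W$. They therefore hold for the $\Fg_0$-component $da$ of $\omega$, and so for $a$. Thus $\xi$ preserves the form.

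Now multiply by a cut-off function either $\xi$ itself, or a primitive of $\iota_\xi{\rm vol}$, or the Hamiltonian or contact Hamiltonian of $\xi$, as the case may be. We obtain a compactly supported field, equal to $\xi$ near $0$, whose flow $\psi_t$ lies in $\Gamma$. Let $\tilde\xi$ generate $\tilde\psi_t$, and put $s_1=\theta(\tilde\xi)|_T$. Near $e$ we have $s_1=\xi+a_1$ with $a_1$ in $\Fg_0$. Cartan's formula gives
\[
\tfrac{d}{dt}\big|_0\,\tilde\psi_t^*\theta|_T=\nabla s_1 ,
\]
so by \eqref{unip} the function $a_1$ also satisfies \eqref{prol}. Since $\Fg_0$ acts faithfully on $\Ft_1$, we get $s_1=s$ near $e$.

Hence $\tilde\xi(e)=0$, so that $\psi_t\in N$, and the displayed derivative equals $\omega$ near $e$. Differentiating at $e$ and using Lemma~\ref{l:W}(1), we find $\ell(\eta)=\frac{d}{dt}\big|_0\eta(\psi_t)$ for all $\eta\in W$. Both sides obey the same product rule and $W$ generates $P$, so $\ell$ factors through $\Fc$.
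\end{proof}

\section{Bicrossed product decomposition}

In this section we compute the coproduct in closed form and deduce Theorem~\ref{B}. We write $u'\ot u''$ for the coproduct $\D_\Uc$ of $\Uc$, and $\eta'\ot\eta''$ for the coproduct $\D_\Fc$ of Lemma~\ref{l:F}.

Regard $\Hc=\Fc\ot\Uc$ as a space of $\Uc$-valued functions on $N$. Evaluating the coefficient of $h(f_1U_{\psi_1}^{-1}\,f_2U_{\psi_2}^{-1})=h\big(f_1(f_2\circ\tilde\psi_1)U_{\psi_2\psi_1}^{-1}\big)$ at $e$ gives
\begin{equation}\label{closed}
(\D h)(\psi_1,\psi_2)=(1\ot\psi_1)\cdot\D_\Uc\big(h(\psi_2\psi_1)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $h=u$ in \eqref{closed} and apply the counit of $\Uc$ to the first factor. This shows that the function $\psi\mapsto\psi\cdot u$ is an element $\blacktriangledown u=u\ns0\ot u\ns1$ of $\Uc\ot\Fc$. Since $N$ acts on $\Uc$ by coalgebra automorphisms, $\Uc$ is a comodule coalgebra. Since $\Fg$ acts on $\Fc$ by derivations, $\Fc$ is a module algebra. Flipping \eqref{closed} gives
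\begin{equation}\label{cocross}
\D\cop(\eta u)=\eta'\,u'\ns0\ot\eta''\,u'\ns1\,u'' .
\end{equation}
This is the coproduct of $\Fc\acl\Uc$, and Lemma~\ref{l:faith} has already identified the products.

It remains to record the matched pair axioms:
\begin{gather*}
\ve(u\rt\eta)=\ve(u)\ve(\eta),\qquad\blacktriangledown1=1\ot1,\\
u''\ns0\ot(u'\rt\eta)\,u''\ns1=u'\ns0\ot u'\ns1(u''\rt\eta),\\
\blacktriangledown(uv)=u'\ns0v\ns0\ot u'\ns1(u''\rt v\ns1),\qquad
\D_\Fc(u\rt\eta)=u'\ns0\rt\eta'\ot u'\ns1(u''\rt\eta'').
\end{gather*}
The first line holds because $G$ fixes $o$ and $N$ fixes $e$. The second holds because $\Fc$ is commutative and $\Uc$ cocommutative. For the third, define $\pi:\Hc\to\Fc$ by $\pi(\eta u)=\ve(u)\eta$, so that $\pi(\eta uh)=\eta\,(u\rt\pi(h))$. By \eqref{cocross} we have $(\Id\ot\pi)\D\cop u=\blacktriangledown u$ and $(\pi\ot\pi)\D\cop=\D_\Fc\pi$. Now apply $\Id\ot\pi$ to $\D\cop(uv)=\D\cop u\,\D\cop v$, and $\pi\ot\pi$ to $\D\cop(u\eta)=\D\cop u\,\D\cop\eta$.
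\end{proof}

\section{Cyclic cohomology}

After recalling the definitions, we rewrite the cyclic complex of $\Hc$ in homogeneous coordinates, construct the maps \eqref{zigzag}, and compute the Chern classes. Throughout, $\Fh$ is as in Theorem~\ref{Cthm}.

\subsection{Review of the cyclic complex}\label{s:review}

Extend $\delta$ to a character of $\Hc$ by $\delta(\eta u)=\eta(o)\delta(u)$, and put $S_\delta(h)=\sum\delta(h_{(1)})S(h_{(2)})$. The cocyclic module of $\Hc$ consists of the spaces $\Hc^{\ot q}$. Its cofaces insert $1$ at either end or apply $\D$ to one factor, its codegeneracies apply $\ve$, and its cyclic operator is
\[
h^1\ot\dots\ot h^q\mapsto S_\delta(h^1)\cdot(h^2\ot\dots\ot h^q\ot1).
\]
The relative module~\cite{cm2} is the quotient $C^q(\Hc,\Fh)=\C_\delta\ot_\Fh(\Hc/\Hc\Fh)^{\ot q}$, with the induced operators.

These operators come from $\Ac$, as in~\cite{cm}. On elements with compactly supported coefficients, let $\tau(fU_\phi)$ be $\int_Gf\,dg$ if $\phi=1$, and $0$ otherwise. It is a trace because $dg$ is $\Gamma$-invariant. Since
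\begin{equation}\label{parts}
\int_GXf\,dg=\delta(X)\int_Gf\,dg ,
\end{equation}
we have $\tau(h(a))=\delta(h)\tau(a)$. The identity $h(a)b=\sum h_{(1)}\big(a\,S(h_{(2)})(b)\big)$ then gives $\tau(h(a)b)=\tau(a\,S_\delta(h)(b))$. Consequently the characteristic map
\[
\chi(h^1\ot\dots\ot h^q)(a_0,\dots,a_q)=\tau\big(a_0\,h^1(a_1)\cdots h^q(a_q)\big)
\]
turns the above operators into the usual ones: multiplying adjacent arguments, inserting $1$, and rotating. Here and below, at least one argument has compact support.

A \emph{mixed complex} is a non-negatively graded space with anticommuting differentials $b$ and $B$ of degrees $1$ and $-1$. Every cocyclic module gives one. Its $b$-cohomology is denoted $HH$. Connes' exact sequence reads
\begin{equation}\label{sbi}
\cdots\to HC^{k-2}\to HC^k\to HH^k\to HC^{k-1}\to\cdots ,
\end{equation}
and $HP$, the $(b+B)$-cohomology of the direct sum of all degrees, is the direct limit of $HC$ (cf.~\cite[\S2.5]{loday}). So a map of mixed complexes that is an isomorphism on $HH$ is also one on $HC$ and $HP$. We call such a map a \emph{quasi-isomorphism}.

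We shall use twice the cohomology of the symmetric coalgebra of a finite-dimensional space $V$ (Cartier; cf.~\cite[\S XVIII.7]{kassel}): antisymmetrization
\begin{equation}\label{cartier}
(\wedge^\bullet V,0)\longrightarrow(S(V)^{\ot\bullet},b)
\end{equation}
induces an isomorphism in cohomology, where $b$ is the coalgebra coboundary with trivial coefficients. By complete reducibility, \eqref{cartier} is a $\GL(V)$-equivariant homotopy equivalence.

\subsection{Passage to homogeneous cochains}

For $k\ge1$, consider functions of $x\in M^k$ and $f=(f_0,\dots,f_q)$, $f_i\in C^\infty(G)$, that are finite sums of terms
\begin{equation}\label{local}
\Phi(x;f)=\int_G\eta(xg)\,(u_0f_0)(g)\cdots(u_qf_q)(g)\,dg,\qquad\eta\in\Fc^{\ot k},\ u_i\in\Uc .
\end{equation}
Let $\Ec(k,q)$ be the space of those that are invariant:
\[
\Phi(x\phi;f\circ\tilde\phi)=\Phi(x;f)\qquad(\phi\in\Gamma).
\]
For $Y\in\Fh$, let $\Phi Y_i$ be obtained by replacing $f_i$ with $Yf_i$. It is again invariant, because $Y$ commutes with $\Gamma$. Let $E(k,q)$ be the quotient of $\Ec(k,q)$ by the span of all $\Phi Y_i$, $0\le i\le q$.

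The following operations visibly preserve both the form \eqref{local} and invariance:
\begin{itemize}
\item omitting, repeating or permuting the variables $x_i$;
\item multiplying two of the $f_i$, inserting the function $1$, or permuting the $f_i$.
\end{itemize}
They descend to the spaces $E(k,q)$, because $Y$ is a derivation. All operators on these spaces used below are combinations of them.

\begin{lemma}\label{l:symbol}
Each $\Phi$ of the form \eqref{local} has a unique \emph{symbol} $\sigma\in\Fc^{\ot k}\ot\Uc^{\ot q}$ such that
\[
\Phi(x;f)=\int_Gf_0\,D(x;f)\,dg,\qquad D(x;f)(g)=\sigma(xg)(f_1,\dots,f_q)(g),
\]
where $u_1\ot\dots\ot u_q$ acts as $\prod_i u_if_i$. It is invariant if and only if $\sigma$ is equivariant, that is, $\sigma(x\psi)=\psi^{-1}\cdot\sigma(x)$ for $\psi\in N$. Setting the last variable of $\sigma$ equal to $o$ gives
\begin{equation}\label{Ekq}
E(k,q)\cong\C_\delta\ot_\Fh\big(\Fc^{\ot(k-1)}\ot(\Uc/\Uc\Fh)^{\ot q}\big).
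\end{equation}
\end{lemma}

\begin{proof}
Integration by parts \eqref{parts} removes $u_0$, since $\Fc$ is $\Fg$-stable. Then $\Phi$ determines $D$, and the values of $D$ at $e$ determine $\sigma$.

Invariance means $D(x\phi;f\circ\tilde\phi)=D(x;f)\circ\tilde\phi$. For $\phi\in N$, evaluation of this identity at $e$ gives equivariance. Conversely, if $\sigma$ is equivariant, then $J(\phi)=\sigma(x\phi)(f\circ\tilde\phi)(e)$ depends only on $\phi N$. So $J(\phi g)=J(\tilde\phi(g))$, which is the required identity at the point $g$.

An equivariant symbol is recovered from its restriction $\bar\sigma$ by
\[
\sigma(\psi_1,\dots,\psi_k)=\psi_k^{-1}\cdot\bar\sigma(\psi_1\psi_k^{-1},\dots,\psi_{k-1}\psi_k^{-1}).
\]
By Theorem~\ref{B}, this formula defines an equivariant symbol for every $\bar\sigma$. Thus $\Ec(k,q)\cong\Fc^{\ot(k-1)}\ot\Uc^{\ot q}$. For $i\ge1$, $Y_i$ becomes right multiplication of $u_i$ by $Y$. By \eqref{parts}, and because $G$ fixes $o$, $Y_0$ becomes $\delta(Y)-Y$, with $Y$ acting on the left on all factors by the Leibniz rule. This gives \eqref{Ekq}.
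\end{proof}

On tuples $(x_0,\dots,x_q;f_0,\dots,f_q)$ define the following maps. The face $d_i$ omits $x_i$ and replaces $f_i,f_{i+1}$ by their product; for $i=q$, the product $f_qf_0$ is put first. The degeneracy $s_i$ repeats $x_i$ and inserts $1$ after $f_i$. The rotation moves $x_q$ and $f_q$ to the front. These maps make $E(q+1,q)$, $q\ge0$, a cocyclic module.

\begin{proposition}\label{p:homog}
The cocyclic modules $C^q(\Hc,\Fh)$ and $E(q+1,q)$ are isomorphic.
\end{proposition}

\begin{proof}
Let $h=h^1\ot\dots\ot h^q$ with $h^i=\eta_iu_i$. Given $\rho_0,\dots,\rho_q\in\Gamma$, put
\[
a_i=U_{\rho_{i-1}}f_iU_{\rho_i}^{-1}\quad(\rho_{-1}=\rho_q),\qquad
\Phi_h=\chi(h)(a_0,\dots,a_q).
\]
Then $h^1(a_1)\cdots h^q(a_q)=U_{\rho_0}DU_{\rho_q}^{-1}$ for a function $D$ on $G$, and $\Phi_h=\int f_0D\,dg$.

For $g\in G$ we have $h^i(U_g)=\ve(h^i)U_g$, so $h^i$ commutes with left and right multiplication by $U_g$. Hence $D$ depends only on the cosets $x_i=G\rho_i$. Replacing $\rho_i,f_i$ by $\rho_i\phi,f_i\circ\tilde\phi$ leaves the $a_i$ unchanged, so it replaces $D$ by $D\circ\tilde\phi$. In particular $D(x;f)(g)=D(xg;f\circ\tilde g)(e)$. The values at $e$ are found as in Lemma~\ref{l:faith}, by taking $\rho_i=\psi_i\in N$. They show that $\Phi_h\in\Ec(q+1,q)$, with symbol
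\[
\sigma(\psi_0,\dots,\psi_q)=\bigotimes_{i=1}^q\eta_i(\psi_i\psi_{i-1}^{-1})\;\psi_{i-1}^{-1}\cdot u_i .
\]
This is a bijection from $\Hc^{\ot q}$ onto the equivariant symbols. Its inverse is
\[
h(\alpha_1,\dots,\alpha_q)=(\psi_0\ot\dots\ot\psi_{q-1})\cdot\sigma(\psi_0,\dots,\psi_q),\qquad\psi_0=1,\quad\psi_i=\alpha_i\cdots\alpha_1 .
\]

Multiplying adjacent $a_i$, inserting $1$, and rotating the $a_i$ amount to $d_i$, $s_i$ and the rotation. So the bijection respects the cocyclic operators. Finally, replacing $f_i$ by $Yf_i$ replaces $a_i$ by $Y(a_i)$. For $i\ge1$ this changes $h^i$ to $h^iY$, and for $i=0$ it changes $h$ to $\delta(Y)h-Y\cdot h$. These are exactly the relations defining $C^q(\Hc,\Fh)$.
\end{proof}

\subsection{Reduction to the Chevalley--Eilenberg bicomplex}\label{s:red}

Adjoin variables $y=(y_0,\dots,y_p)\in M^{p+1}$, and put
\[
E^{p,q}=E(p+q+2,q)\ni\Phi(y;x_0,\dots,x_q;f),\qquad Z^{p,q}=E(p+1,q)\ni\Phi(y;f).
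\]
For fixed $p$ these are cocyclic modules in $q$, with $y$ as a parameter. The coboundary
\[
(\beta\Phi)(y_0,\dots,y_{p+1})=\sum_i(-1)^i\Phi(y_0,\dots,\widehat{y_i},\dots,y_{p+1})
\]
commutes with the cocyclic operators. So $\Tot E$ and $\Tot Z$, taken over $p,q\ge0$, are mixed complexes with differentials $b+(-1)^q\beta$ and $B$. By Proposition~\ref{p:homog}, $E^{-1,\bullet}=C(\Hc,\Fh)$.

\begin{proposition}\label{p:weil}
The maps $C(\Hc,\Fh)\to\Tot E\leftarrow\Tot Z$, which regard a cochain as independent of $y_0$ and of $x$ respectively, are quasi-isomorphisms of mixed complexes.
\end{proposition}

\begin{proof}
Both maps commute with both differentials. The double complexes lie in the first quadrant, so we may argue one row or one column at a time.

For fixed $q$, the complex $0\to E^{-1,q}\to E^{0,q}\to\cdots$ is contracted by
\[
\Phi\mapsto\Phi(x_0,y_0,\dots,y_{p-1};x;f).
\]
This settles the first map.

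For fixed $p$, setting every $x_i$ equal to $y_0$ defines a retraction $r$ of $E^{p,\bullet}$ onto $Z^{p,\bullet}$. For $0\le j\le q$ put
\[
k_j(x_0,\dots,x_q;f)=(\underbrace{y_0,\dots,y_0}_{j+1},x_j,\dots,x_q;\ f_0,\dots,f_j,1,f_{j+1},\dots,f_q).
\]
Then $d_0k_0=\Id$, and $d_{q+1}k_q$ is the substitution defining $r$. Moreover
\[
d_ik_j=k_{j-1}d_i\ \ (i<j),\qquad d_{j+1}k_{j+1}=d_{j+1}k_j,\qquad d_ik_j=k_jd_{i-1}\ \ (i>j+1).
\]
So $k\Phi=\sum_j(-1)^j\Phi\circ k_j$ satisfies $bk+kb=\Id-r$. This settles the second map.
\end{proof}

For the last map in \eqref{zigzag} we use the Hochschild cocycles defined by currents (cf.~\cite{connes} and~\cite[Prop.~7]{cm}). View $c\in\Fc^{\ot p}\ot\wedge^q\Fg$ as a function on $N^p$. The differentials of $K$ are
\begin{align*}
(\beta c)(\alpha_1,\dots,\alpha_{p+1})={}&c(\alpha_2,\dots,\alpha_{p+1})+\sum_{i=1}^p(-1)^ic(\dots,\alpha_i\alpha_{i+1},\dots)\\
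&+(-1)^{p+1}\alpha_{p+1}^{-1}\cdot c(\alpha_1,\dots,\alpha_p),\\
\partial(\eta\ot X^1\wedge\dots\wedge X^q)={}&\sum_i(-1)^{i-1}\big(\delta(X^i)\eta-X^i\bullet\eta\big)\ot X^1\wedge\cdots\widehat{X^i}\cdots\wedge X^q\\
&+\sum_{i<j}(-1)^{i+j}\eta\ot[X^i,X^j]\wedge X^1\wedge\cdots\widehat{X^i}\cdots\widehat{X^j}\cdots\wedge X^q .
\end{align*}
By \eqref{cocross}, $X\bullet$ is the sum over $i$ of the operators $(\alpha_{i+1}\cdots\alpha_p\cdot X)\rt$, the $i$th one acting on the variable $\alpha_i$.

\begin{proof}[Proof of Theorem~\ref{Cthm}]
To $c$ associate the equivariant function
\[
v(\psi_0,\dots,\psi_p)=\psi_p^{-1}\cdot c(\psi_0\psi_1^{-1},\dots,\psi_{p-1}\psi_p^{-1})
\]
on $M^{p+1}$, and the cochain
\[
(\iota c)(y;f)=\frac1{q!}\int_G\big\langle v(yg),\,f_0\,df_1\wedge\dots\wedge df_q\big\rangle\,dg .
\]
Its symbol is the antisymmetrization of $v$, so $\iota c\in\Ec(p+1,q)$. The passage from $c$ to $v$ is the usual one from inhomogeneous to homogeneous group cochains, so $\beta\iota=\iota\beta$.

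When $y_p=o$, the change of variables is $y_i=\alpha_{i+1}\cdots\alpha_p$. Moving every $y_i$ to $y_ig$ moves $\alpha_i\in M$ to $\alpha_i\,\tilde y_i(g)$. Differentiating at $g=e$, we see that the diagonal action of $X\in\Fg$ on functions of $y$ corresponds to $X\bullet$.

The Leibniz rule gives $b\iota c=0$. The cochain $\iota c$ vanishes if some $f_i$ with $i\ge1$ equals $1$, and it is alternating in $f_1,\dots,f_q$. Therefore
\[
(B\iota c)(y;f_0,\dots,f_{q-1})=\frac1{(q-1)!}\int_G\big\langle v(yg),\,d(f_0\,df_1\wedge\dots\wedge df_{q-1})\big\rangle\,dg .
\]
Expand the outer $d$ on left-invariant vector fields and integrate by parts using \eqref{parts}. The two sums that appear are those defining $\partial$. Thus $B\iota=\iota\partial$.

By \eqref{Ekq}, $\iota$ induces a map $K^{p,\bullet}(\Fh)\to Z^{p,\bullet}$. Up to the above change of variables, it is obtained by applying the additive functor $\C_\delta\ot_\Fh(\Fc^{\ot p}\ot-)$ to the antisymmetrization
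\[
(\wedge^\bullet(\Fg/\Fh),0)\longrightarrow((\Uc/\Uc\Fh)^{\ot\bullet},b).
\]
If $\Fm$ is an $\Fh$-stable complement of $\Fh$, symmetrization identifies $S(\Fm)$ with $\Uc/\Uc\Fh$, both as a coalgebra and as an $\Fh$-module. So the last map is \eqref{cartier} for $V=\Fm$, an $\Fh$-equivariant homotopy equivalence. Hence $\iota:(K^{p,\bullet}(\Fh),0)\to(Z^{p,\bullet},b)$ is a homotopy equivalence. In particular it is injective, which confirms that $\beta$ and $\partial$ descend to $K(\Fh)$.

It follows that $\iota:(\Tot K(\Fh),(-1)^q\beta,\partial)\to\Tot Z$ is a quasi-isomorphism of mixed complexes. Together with Proposition~\ref{p:weil}, this proves the theorem.
\end{proof}

\subsection{Application to Chern classes}

Let $\Gamma={\rm Diff}\,\R^n$ and $\Fh=\gl_n$. Let $V=\Fg/\Fh$ be the standard representation, and $dx^k$ the basis of $V^*$ dual to the $X_k$. The argument is the invariant-theoretic one of Gelfand and Fuks~\cite{gf}, as it is in~\cite{mr}.

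\begin{proof}[Proof of Theorem~\ref{Dthm}]
For $\psi\in N$ we have $\tilde\psi^*\theta|_T=(dx,\gamma_\psi)$, where $\gamma_\psi=\psi'^{-1}d\psi'$. By Lemma~\ref{l:W}(1), the Taylor coefficients of $\gamma_\psi$ at $0$ generate $\Fc$. Since $d\psi'=\psi'\gamma_\psi$ and $\psi'(0)=\Id$, so do the Taylor coefficients of $\psi$ of order at least $2$. Any finitely many of these can be prescribed freely. Thus, as a $\gl_n$-module algebra,
\[
\Fc=S\Big(\bigoplus_{k\ge2}S^kV\ot V^*\Big).
\]
The summand $Q=S^2V\ot V^*$ is spanned by the primitive elements $\eta^i_{jk}$.

All these modules are semisimple, and $\wedge^{n-r}V\ot\wedge^nV^*\cong\wedge^rV^*$. Hence
\[
K^{p,n-r}(\gl_n)\cong(\Fc^{\ot p}\ot\wedge^rV^*)^{\gl_n},\qquad0\le r\le n.
\]
Since $N$ acts trivially on $V$, here $\beta$ is the coboundary of $\Fc$ with trivial coefficients.

The module $\Fc^{\ot p}\ot\wedge^rV^*$ is a direct sum of quotients of the modules
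\[
(S^{k_1}V\ot V^*)\ot\dots\ot(S^{k_s}V\ot V^*)\ot\wedge^rV^*,\qquad k_i\ge2 .
\]
By the first fundamental theorem~\cite{weyl}, invariant tensors are spanned by the complete pairings of the factors $V$ with the factors $V^*$. Such a pairing requires $\sum k_i=r+s$. It gives zero if it joins two slots of $\wedge^rV^*$ to the same symmetric power, so a nonzero one requires $r\le s$. Then $2s\le\sum k_i=r+s\le2s$, which forces $s=r$ and all $k_i=2$.

We may therefore replace $\Fc^{\ot p}$ by the part of $S(Q)^{\ot p}$ of polynomial degree $r$. By \eqref{cartier}, the $\beta$-cohomology is then $(\wedge^rQ\ot\wedge^rV^*)^{\gl_n}$ for $p=r$, and zero otherwise. So $HH$ is concentrated in total degree $p+(n-r)=n$. By \eqref{sbi},
\[
HP^n\cong HC^n\cong HH^n=\bigoplus_{p=0}^n(\wedge^pQ\ot\wedge^pV^*)^{\gl_n},\qquad HP^{n+1}=0 .
\]

It remains to find a basis of each summand. A nonzero pairing joins one slot of each $S^2V$ to $\wedge^pV^*$, and joins the remaining slots to the other $p$ factors $V^*$ by some $\lambda\in S_p$. Up to a nonzero constant, the result is $C_{p,\lambda}$, which is thus a $\beta$-cocycle. In terms of the commuting elements $R^i_j=\eta^i_{kj}\wedge dx^k$ of $\wedge(Q\oplus V^*)$, it is a nonzero multiple of
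\begin{equation}\label{traces}
R^{j_1}_{j_{\lambda(1)}}\cdots R^{j_p}_{j_{\lambda(p)}}=\Tr(R^{\lambda_1})\cdots\Tr(R^{\lambda_l}),
\end{equation}
where the $\lambda_i$ are the cycle lengths of $\lambda$. So one $\lambda$ from each conjugacy class suffices to span.

For independence, fix $\kappa\in S_p$ and set to zero all $\eta^i_{jk}$ except the $\eta^i_{\kappa(i)\kappa(i)}$ with $i\le p$. The only surviving entries of $R$ are $z_i=R^i_{\kappa(i)}$, $i\le p$. They satisfy $z_i^2=0$ and $z_1\cdots z_p\ne0$. So \eqref{traces} becomes $z_1\cdots z_p$ times the number of $j\in S_p$ with $j\lambda=\kappa j$. This is nonzero exactly when $\lambda$ is conjugate to $\kappa$.
\end{proof}

\begin{remark}\label{r:notclosed}
A cocycle of the total complex with leading term $C_{p,\lambda}$ may need further terms, of degrees $n-2,n-4,\dots$. Let $n\ge3$ and let $\lambda\in S_2$ be the transposition. In the coordinates $(\psi_0,\psi_1,o)$, and with $\gamma_i=\gamma_{\psi_i}$, the cochain $C_{2,\lambda}$ is a nonzero multiple of the value at $0$ of $\Tr(\gamma_0\wedge\gamma_1)$. Translations act on $\gamma_i$ by translating it, and $d\gamma_i=-\gamma_i^2$. So $\partial C_{2,\lambda}$ is a nonzero multiple of the value at $0$ of
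\[
d\Tr(\gamma_0\wedge\gamma_1)=\Tr(\gamma_0\gamma_1^2-\gamma_0^2\gamma_1).
\]
Choose the $2$-jets so that $\gamma_1=E_{12}\,dx^2+E_{23}\,dx^3+E_{31}\,dx^1$ and $\gamma_0=2\gamma_1$ at $0$, where the $E_{ij}$ are matrix units. The value is then $-6\,dx^1\wedge dx^2\wedge dx^3\ne0$. Complete cocycles for the Chern classes are constructed by Chern--Weil theory in~\cite{mos}.
\end{remark}

\end{document}
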